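\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Cost}{\mathcal{C}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Online Random Sampling with Real Probabilities:\\
A Simpler Proof via Lazy Coin Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draper, Harris, and Saad showed that $n$ discrete distributions, presented
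online through approximation oracles for their CDFs, can be sampled exactly
with $O(\log n)$ bits of entropy loss and $O(\log n)$ bits of persistent
space. We give a short, self-contained proof of their theorem, including its
bounds on oracle calls, running time, and overall space. The same proof
lowers the total entropy loss from $O(\log n)$ to $7$ bits.

Our sampler flips a coin only when a comparison is undecided. Its entropy
loss and its working precision are then controlled by one uniformly
distributed quantity: the distance from a random point to the boundary of
the interval containing it.
\end{abstract}

\section{Introduction}

Simulations need samples from many distributions, while their source of
randomness supplies only fair coin flips. An \emph{online sampler} performs
the conversion one request at a time. In round $i$ it receives a distribution
on $\Nat=\{0,1,\dots\}$ with cumulative distribution function (CDF) $F_i$.
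It must return a value $X_i$ whose law, given the requests and outputs so far,
is exactly $F_i$. The values of $F_i$ are arbitrary reals, available through
an oracle that approximates them to any requested precision. The number of
rounds is not announced.

\paragraph{Entropy Cost.}
If the first $n$ rounds use $T_n$ coin flips, the \emph{entropy loss} is
\[
L_n=\E\Bigl[T_n-\sum_{i=1}^n H(F_i)\Bigr],
\]
where $H$ is Shannon entropy in bits. To allow infinite entropies, we read
$L_n\le\ell$ as $\E[T_n]\le\E[\sum_i H(F_i)]+\ell$.

\paragraph{Space Cost.}
Memory kept between rounds is \emph{persistent}, and memory used during a round
is \emph{temporary}. The \emph{overall} space is the largest amount in use at
any time. The interval algorithm of Han and Hoshi~\cite{HH97} has constant
entropy loss, but its state grows linearly with $n$. Draper, Harris, and
Saad~\cite{DHS26} proved that the loss and the persistent space can both be
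$O(\log n)$, with a sampler that is also fast. This paper gives a simpler
proof of that theorem.

\paragraph{Key Idea: Lazy Coin Flips.}
The sampler of~\cite{DHS26} ends each round by locating a uniform random point
to the full resolution of a fine grid. The next round starts with more digits
than it can afford to process in each comparison, so it needs a second
precision counter and an approximate division routine. The digits left over
after the last round are lost.

We keep the grid, but locate the point only as accurately as our comparisons
require. The uncertainty in its position is then never much smaller than its
distance to the boundary of the current interval. That distance is uniformly
distributed, so the entropy bound reduces to integrating a logarithm and the
cost bounds reduce to a union bound.

\paragraph{Overview of the Algorithm.}
The sampler holds a uniform point $Y\in[0,M]$, of which it knows only a
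\emph{cell} $[Z,Z+W]$ containing it (Figure~\ref{fig:round}). Each coin flip
halves the cell. A round finds the $X$ with $Y\in[MF(X-1),MF(X)]$, rescales,
and trims this interval to one with integer endpoints $A,B$. If $Y\in[A,B]$,
the next round continues in $[A,B]$. Otherwise it starts with a fresh point.
The output is $X$ in both cases, so trimming introduces no bias.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.15cm]
\fill[red!25] (1.5,0) rectangle (2.8,.25);
\fill[red!25] (8.2,0) rectangle (9.5,.25);
\fill[blue!20] (2.8,0) rectangle (8.2,.25);
\draw[thick] (0,0)--(11,0);
\foreach \pos/\lab in {0/0,1.5/{MF(X-1)},2.8/A,8.2/B,9.5/{MF(X)},11/M}
  \draw (\pos,.25)--(\pos,-.1) node[below]{$\lab$};
\draw[|-|] (4,.5)--(5.2,.5) node[midway,above=2pt]{cell $[Z,Z+W]$};
\fill (4.4,0) circle (2pt) node[below=3pt]{$Y$};
\end{tikzpicture}
\caption{One round. The sampler resets only if $Y$ lies in one of the two
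margins, each shorter than $15$.}
\label{fig:round}
\end{figure}

\subsection{Main Results}

\begin{theorem}[Informal]
Exact online sampling from CDF oracles is possible with constant total entropy
loss and $O(\log n)$ bits of persistent space after $n$ rounds. The sampler is
fast whenever the oracles are, and its expected overall space is within a
constant factor of the best possible.
\end{theorem}

In the precise statement, $\Cost_F(x,\nu)$ is the cost of an oracle call at
index $x$ with about $\lg\nu$ bits of precision. Section~\ref{sec:model} gives
the definitions.

\begin{theorem}\label{thm:main}
Fix $\epsilon\in[0,1]$ and let $t_i=\min\{i,\ceil{1/\epsilon}\}$, with $t_i=i$
if $\epsilon=0$. There is an exact online sampler with
\[
L_n\le\epsilon n+7\qquad\text{for all }n\ge1
\]
and the following resource bounds.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item The persistent space in round $i$ is always $O(\log t_i)$ bits.
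\item Round $i$ uses $O(\E[\log X_i])$ oracle calls and arithmetic operations
in expectation.
\item The temporary space of round $i$, and hence the length of its longest
operand, is $O(\log t_i+\E[\log X_i])$ bits in expectation.
\item For efficient oracles, round $i$ takes expected time
$O\bigl(\E[\Cost_{F_i}(X_i,t_i)+\log(X_i)\,\Cost_{F_i}(X_i,X_i)]\bigr)$.
\item The expected overall space of $n$ rounds is
$O(\log n+\E[\max_{i\le n}\log X_i])$.
\end{enumerate}
\end{theorem}

The case $\epsilon=0$ implies the main theorem of
\cite[Theorem~1.2]{DHS26}. The general case implies their trade-off
$L_n\le\epsilon n+11\lg(n+2)$ \cite[Theorem~4.2]{DHS26}. Part~(e) matches their
space lower bound, which we reprove in Section~\ref{sec:lower}, with no
assumption on the means of the $X_i$. The proof is simpler in three places.

\begin{itemize}[itemsep=0pt]
\item The search has a single precision, set by the ratio $M/W$. The second
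counter and the approximate division routine disappear, together with their
analysis \cite[Propositions~3.1 and~5.1]{DHS26}.

\item The pointwise inequality~\eqref{eq:key} replaces the conditional tail
bound on the precision, and the separate summations of that bound for entropy,
time, and space \cite[\S5]{DHS26}.

\item Passing from $1/f(X)$ to $X$, from $X$ to its mean, and from one round to
the worst of $n$ rounds takes three different arguments in
\cite[Lemma~C.1, Corollary~5.10, Proposition~6.3]{DHS26}. Here all three follow
from the short Lemma~\ref{lem:tail}.
\end{itemize}

\section{Related Work}

No result from the following papers is used in our proofs, but several of their
ideas are.

\paragraph{Han and Hoshi~\cite{HH97}} sample by locating a lazily revealed
uniform point in nested intervals. They achieve $L_n<3$, close to the bound
$L_n<2$ of Knuth and Yao~\cite{KY76}. Our use of a cell inside an interval
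comes from their algorithm. Uyematsu and Li~\cite{UL03} implement it in limited
precision, with approximate outputs.

\paragraph{Draper and Saad~\cite{DS26a}} obtain exact outputs in bounded space
for rational probabilities with denominator at most $d$, by carrying a uniform
integer between rounds. In~\cite{DS26b} they prove that a loss of $\epsilon$
per sample requires $\Omega(\log(1/\epsilon))$ persistent bits. Our potential
$\lg(M/W)$ is what that paper calls the state information content of the
interval algorithm.

\paragraph{Draper, Harris, and Saad~\cite{DHS26}} is the closest work. From it
we take the model and the outline of a round: search by doubling and bisection,
estimate the probability of the output, rescale, round inward, and reset if the
point is cut off. We change the state and the rule for flipping coins, and give
a different analysis. The standard summable weights $(x+2)^{-2}$ in
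Lemma~\ref{lem:size} also appear in their Lemma~C.1. Section~\ref{sec:lower} is
their argument in condensed form. Table~\ref{tab:compare} compares the
guarantees.

\begin{table}[ht]
\centering
\caption{Exact online samplers with small persistent space, after $n$ rounds.}
\label{tab:compare}
\smallskip
\begin{tabular}{|llll|}
\hline
\textbf{Method}&\textbf{Probabilities}&\textbf{Entropy Loss}&
\textbf{Persistent Space}\\\hline
\cite{DS26a}&denominator $\le d$&$\epsilon n+O(\log(d/\epsilon))$&
$O(\log(d/\epsilon))$\\
\cite{DHS26}&real&$\epsilon n+11\lg(n+2)$&$O(\log\min\{n,1/\epsilon\})$\\
Theorem~\ref{thm:main}&real&$\epsilon n+7$&$O(\log\min\{n,1/\epsilon\})$\\
\hline
\end{tabular}
\end{table}

\section{Computational Model}\label{sec:model}

We work in the model of~\cite[\S3]{DHS26}. The binary logarithm is $\lg$, and
$\log y$ means $\ln\max\{y,e\}\ge1$.

\paragraph{Arithmetic.}
The machine is a word RAM. Long numbers are arrays of words, so their leading
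bits can be accessed without touching the rest. Space refers to the sampler's
own memory, including its output and the oracle answers it receives.

\paragraph{Distributions.}
For a CDF $F$ on $\Nat$, put $F(-1)=0$ and $f(x)=F(x)-F(x-1)$. An \emph{oracle}
for $F$ is a function $\phi$ with $\phi(-1,k)=0$ and
\[
\phi(x,k)\in2^{-k}\Int,\qquad|\phi(x,k)-F(x)|<2^{-k}\qquad(x,k\in\Nat).
\]
The request in each round, including its oracle, may depend on earlier outputs
and on external randomness independent of the coins.

\paragraph{Oracle Costs.}
The function $\Cost_F(x,\nu)$ is nondecreasing in both arguments and equals
$\Cost_F(x,1)$ for $\nu<1$. It bounds the time of a call with index at most
$\ceil{x}$ and precision at most $\ceil{\lg\nu}+1$, and the time of arithmetic
on integers up to $\ceil{x}$ and $\nu$. The oracle is \emph{efficient} if, for
some polynomial $g$, raising either argument from $y$ to $y'$ multiplies
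$\Cost_F$ by at most $g(\log y'/\log y)$. Constants in time bounds may depend
on $g$.

We need only one consequence of efficiency. Call a nondecreasing function
$h\colon[0,\infty)\to[0,\infty)$ \emph{tame} if $h((y+2)^2)\le K\,h(y)$ for a
constant $K$ and all $y$. Since $\log((y+2)^2)\le4\log y$, the function $\log$
is tame, and an efficient $\Cost_F$ is tame in each argument with $K$ depending
only on $g$. Sums and products of tame functions are tame. Iterating the
definition gives
\begin{equation}\label{eq:tame}
h\bigl((y+2)^{2^r}\bigr)\le K^r h(y)\qquad(r\ge1).
\end{equation}
In particular, replacing $y$ by a fixed polynomial in $y$ increases $h$ by at
most a constant factor.

\begin{lemma}\label{lem:tail}
Let $h$ be tame, and let $V\ge0$ be a random variable with $\Pr(V>u)\le a/u$
for all $u>0$. Then $\E[h(V)]=O(h(a))$, with a constant depending only on $K$.
\end{lemma}

\begin{proof}
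For $u_r=(a+2)^{2^r}$ we have $\Pr(V>u_r)\le2^{1-2^r}$. By~\eqref{eq:tame},
\[
\E[h(V)]\le h(u_1)+\sum_{r\ge1}h(u_{r+1})\Pr(V>u_r)
\le h(a)\sum_{r\ge0}K^{r+1}2^{1-2^r}.\qedhere
\]
\end{proof}

\section{Online Random Sampling: Overview}

The state is a triple $(M,Z,W)$, initially $(1,0,1)$, together with the counter
$t_i$. Round $i$ calls $\textsc{Sample}(F_i,\Delta_i)$ from
Algorithm~\ref{alg:sample}, with
\[
\Delta_i=1024\,t_i^3.
\]
For the analysis, let $R\in[0,1]$ be the real number whose binary digits are
the coins not yet read, and put
\[
Y=Z+WR\in[Z,Z+W].
\]
A call to \textsc{Flip} halves the cell $[Z,Z+W]$ and leaves $Y$ unchanged.
Within a round, $Z$ and $W$ may become dyadic fractions.

\begin{algorithm}[ht]
\caption{One round of sampling. The variables $M,Z,W$ are global.}
\label{alg:sample}
\begin{algorithmic}[1]
\Procedure{Flip}{}
  \State read the next coin $b\in\{0,1\}$;\quad $W\gets W/2$;\quad $Z\gets Z+bW$
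\EndProcedure
\Statex
\Procedure{Less}{$j$}\Comment{decides whether $Y<MF(j)$}
  \Loop
    \State $m\gets\floor{M/W}$;\quad
           $v\gets m\,\phi(j,\ceil{\lg m})-\floor{Z/W}$
    \State \textbf{if} $|v|\ge3$ \textbf{then return} $(v>0)$
           \textbf{else} \textsc{Flip}
  \EndLoop
\EndProcedure
\Statex
\Procedure{Sample}{$F,\Delta$}
  \State $X\gets$ least $j$ with $\textsc{Less}(j)$, found by trying
         $j=0,1,2,4,8,\dots$ and then bisecting\Comment{\textbf{Search}}
  \State $k\gets$ first of $0,1,2,\dots$ with
         $\phi(X,k)-\phi(X-1,k)\ge3\cdot2^{-k}$\Comment{\textbf{Scale}}
  \State multiply $M,Z,W$ by $2^s$, for the least $s\in\Nat$ with
         $2^sM\ge2^k\Delta$
  \State $A\gets\ceil{M\phi(X-1,\ceil{\lg M})}+13$;\quad
         $B\gets\floor{M\phi(X,\ceil{\lg M})}-13$\Comment{\textbf{Trim}}
  \State \textbf{while} $A$ or $B$ lies in the open interval $(Z,Z+W)$
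         \textbf{do} \textsc{Flip}
  \State \textbf{if} $A\le Z<B$ \textbf{then}
         $(M,Z,W)\gets(B-A,\,Z-A,\,W)$\Comment{\textbf{Keep}}
  \State \textbf{else} $(M,Z,W)\gets(1,0,1)$\Comment{\textbf{Reset}}
  \State \textbf{return} $X$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The \emph{history} consists of the external randomness, the outputs so far, and
which rounds ended in Reset. It determines $M$ and the next request. It does
not include $Z$ or $W$. We will show that three invariants hold between rounds.
\begin{enumerate}[label=(I\arabic*),itemsep=0pt]
\item\label{i:int} $M,Z,W$ are integers, $W$ is a power of two, and
$0\le Z<Z+W\le M\le16\Delta$.
\item\label{i:unif} Given the history, $Y$ is uniform on $[0,M]$.
\item\label{i:lazy} $\min\{Y,M-Y\}\le12W$.
\end{enumerate}

\section{Single Variable Sampling with a Lazy State}

In this section we assume the invariants at the start of a round, condition on
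the history, and ignore events of probability zero.

\begin{lemma}\label{lem:less}
If $Y\ne MF(j)$, then $\textsc{Less}(j)$ halts and correctly decides whether
$Y<MF(j)$. After each of its flips, $|Y-MF(j)|<12W$.
\end{lemma}

\begin{proof}
We have
\[
\frac{MF(j)-Y}{W}-v
=\Bigl(\frac MW-m\Bigr)F(j)
+m\bigl(F(j)-\phi(j,\ceil{\lg m})\bigr)
-\Bigl(\frac YW-\Bigl\lfloor\frac ZW\Bigr\rfloor\Bigr).
\]
The two added terms lie in $[0,1)$ and $(-1,1)$, and the subtracted term lies
in $[0,2)$. So the left side is less than $3$ in absolute value. If $|v|\ge3$,
then $v$ has the sign of $MF(j)-Y$. Otherwise $|Y-MF(j)|<6W$ and $W$ is halved,
which can happen only finitely often.
\end{proof}

Search therefore finds the $X$ for which $Y$ lies in $I=[MF(X-1),MF(X)]$. Define
\[
\theta=Mf(X),\qquad
D=\text{the distance from $Y$ to the nearer endpoint of $I$},
\]
so that $\theta$ is the length of $I$. Scale multiplies $Y,I,\theta,D$ by $2^s$
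along with $M,Z,W$, and from then on these symbols denote the scaled values.

\begin{proposition}\label{prop:invariant}
The round halts, its output has law $F$, and it preserves
\ref{i:int}--\ref{i:lazy}.
\end{proposition}

\begin{proof}
\emph{Search.} By \ref{i:unif}, $X\sim F$, and given $X$ the point $Y$ is
uniform on $I$. None of the points $0$, $M$, $MF(j)$ lies in the interior of
$I$, so each is at distance at least $D$ from $Y$. Hence
\begin{equation}\label{eq:key}
D\le12W\qquad\text{at all times before Trim.}
\end{equation}
Indeed, this holds initially by \ref{i:lazy} and after each flip by
Lemma~\ref{lem:less}, and scaling preserves it.

\emph{Scale.} The number $k$ exists because $f(X)>0$. The test at $k$ gives
$f(X)>2^{-k}$, so $k\ge1$. At $k-1$ the tested difference is a multiple of
$2^{1-k}$ below $3\cdot2^{1-k}$, hence at most $2\cdot2^{1-k}$. This gives the
first part of
\begin{equation}\label{eq:scale}
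2^{-k}<f(X)<8\cdot2^{-k},\qquad\Delta<\theta\le16\Delta.
\end{equation}
For the second part, the scaled $M$ is at least $2^k\Delta$. It is at most
$16\Delta$ if $s=0$, and below $2^{k+1}\Delta$ if $s>0$.

\emph{Trim.} Both oracle errors are below $1/M$, so the two margins satisfy
\begin{equation}\label{eq:margin}
12<A-MF(X-1)<15,\qquad12<MF(X)-B<15.
\end{equation}
Thus $0<\theta-30<B-A<\theta$. Flipping and scaling keep $Z$ a multiple of
$\min\{1,W\}$, so $(Z,Z+W)$ can contain an integer only when $W\ge2$. The loop
therefore halts, and any flip it makes leaves $W\ge1$. With~\eqref{eq:key},
\begin{equation}\label{eq:width}
W\ge\min\{1,D/12\}\qquad\text{at the end of Trim.}
\end{equation}
The open cell now lies either inside or outside $[A,B]$, so Keep occurs exactly
when $Y\in[A,B]$.

\emph{Keep.} Here $D>12$ by~\eqref{eq:margin}, so $W\ge1$ and $Z,W$ are
integers. With $B-A<16\Delta$, this proves \ref{i:int}. The history and $X$
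determine $s,A,B$. Given $X$ and Keep, the new point $Y-A$ is therefore uniform
on $[0,B-A]$, which is \ref{i:unif}. The distance from $Y$ to $\{A,B\}$ is at
most $2W$ if Trim made a flip, and at most $D\le12W$ if it did not. This is
\ref{i:lazy}.

\emph{Reset.} The new point is $R$, which is uniform on $[0,1]$ and independent
of all coins read so far. The state $(1,0,1)$ also satisfies \ref{i:int} and
\ref{i:lazy}.
\end{proof}

\subsection{Analysis of Entropy Loss}

\begin{proposition}\label{prop:entropy}
Let $\Phi$ and $\Phi'$ be the values of $\lg(M/W)$ before and after the round.
The number of flips in the round is
\[
\Phi'-\Phi+\lg\frac1{f(X)}+\lambda,\qquad\text{where}\quad
\E[\lambda\mid X]\le\frac{30\lg(8\Delta)}{\Delta}.
\]
\end{proposition}

\begin{proof}
Each flip raises $\lg(M/W)$ by one, and Scale leaves it unchanged. Keep lowers
it by $\lg(M/(B-A))$, and Reset lowers it by $\lg(M/W)$. Since
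$M=\theta/f(X)$, the identity holds with $\lambda=\lg(\theta/(B-A))$ on Keep
and $\lambda=\lg(\theta/W)$ on Reset.

Condition on $X$, so that $D$ is uniform on $[0,\theta/2]$. Keep has
probability $p=(B-A)/\theta>1-30/\theta$, and contributes
$p\lg(1/p)\le(1-p)\lg e$. On Reset we have $D<15$ by~\eqref{eq:margin}, and so
$W\ge D/15$ by~\eqref{eq:width}. Therefore
\[
\E[\lambda\mid X]
\le\frac{30\lg e}{\theta}+\frac2\theta\int_0^{15}\lg\frac{15\theta}{u}\,du
=\frac{30\lg(e^2\theta)}{\theta}
\le\frac{30\lg(8\Delta)}{\Delta},
\]
using $e^2<8$ and $\theta>\Delta$.
\end{proof}

\subsection{Analysis of Complexity}

The ratio $M/D$ is unaffected by Scale. Define
\[
N=X+\frac{12M}{D},\qquad G=\frac{M}{D\,(X+2)^2}.
\]
We will bound all costs in terms of $N$. The next lemma lets us replace $N$ by
$X$.

\begin{lemma}\label{lem:size}
We have $\Pr(G>u)\le2/u$ for all $u>0$. For every tame $h$,
\[
h(N)=O\bigl(h(X)+h(G)\bigr)\qquad\text{and}\qquad\E[h(N)]=O(\E[h(X)]).
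\]
\end{lemma}

\begin{proof}
If $X=x$ and $G>u$, then the uniform variable $Y/M$ lies in one of two intervals
of length $1/(u(x+2)^2)$. Summing over $x$ gives the tail bound. Next,
$N=X+12(X+2)^2G$ is at most a fixed polynomial in $\max\{X,G\}$,
so~\eqref{eq:tame} gives the pointwise bound. Finally, Lemma~\ref{lem:tail}
gives $\E[h(G)]=O(h(2))$, and $h(2)\le Kh(0)\le Kh(X)$.
\end{proof}

\begin{proposition}\label{prop:cost}
Let $\Delta=1024t^3$. The round uses $O(\log t+\log N)$ bits of space, and
$O(\E[\log X])$ oracle calls and arithmetic operations in expectation. If the
oracle is efficient, its expected time is
\[
O(\E[h(X)]),\qquad\text{where}\quad
h(y)=\Cost_F(y,t)+\log(y)\,\Cost_F(y,y).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:key}, $1\le M/W\le N$ throughout Search. By~\eqref{eq:scale} and
$D\le Mf(X)/2$, we have $2^{k+1}<8M/D\le N$. Since also $N\ge24$, the scaled $M$
is at most $\max\{16,2^{k+1}\}\Delta\le N\Delta$. Every number in the round thus
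has $O(\log(N\Delta))$ bits, which proves the space bound.

Search calls \textsc{Less} $O(\log X)$ times, always with $j\le2X$. It makes at
most $\lg N$ flips in total, since each doubles $M/W$. Moreover, \textsc{Less}
and \textsc{Flip} touch only the bits of $M$ and $Z$ of weight at least $W$.
Store $Z$ aligned with $M$, and store $W$ as a position counted from the leading
bit of $M$. The bits touched are then among the leading $1+\lg N$ positions.
Hence Search and the choice of $k$ take $O(\log N)$ \emph{short} operations.
Each is either arithmetic on $O(\log N)$ bits, or a call with index at most
$2N$ and precision at most $\ceil{\lg N}$.

Apart from the flips in Trim, the rest of the round takes $O(1)$ \emph{long}
operations. Each is either arithmetic on $O(\log(N\Delta))$ bits, or a call with
index at most $X$ and precision at most $\ceil{\lg(N\Delta)}$. A flip keeps a
given point inside the open cell with probability at most $1/2$. Given the coins
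read before Trim, its loop therefore makes at most $\sum_{r\ge0}2\cdot2^{-r}=4$
flips on average. Those earlier coins fix $M$, and each of these flips handles
integers at most $M\le N\Delta$. In expectation, the loop thus costs no more
than $O(1)$ further long operations.

The expected number of operations is $O(\E[\log N])$, which is $O(\E[\log X])$
by Lemma~\ref{lem:size}. For an efficient oracle, a short operation costs
$O(\Cost_F(N,N))$. A long one costs $O(\Cost_F(N,N)+\Cost_F(N,t))$, since
$N\Delta$ is at most a fixed polynomial in $\max\{N,t\}$. The expected time is
therefore $O(\E[h(N)])$. The function $h$ is tame with a constant independent
of $t$, so Lemma~\ref{lem:size} applies again.
\end{proof}

\section{Online Random Sampling Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The invariants hold initially, and $\Delta_i$ is nondecreasing. By
Proposition~\ref{prop:invariant}, they hold after every round and every output
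has the required conditional law. Part~(a) follows from \ref{i:int}.

Let $\Phi_n$ be the value of $\lg(M/W)$ after round $n$, so that $\Phi_0=0$. By
\ref{i:unif}, the variable $U=2\min\{Y,M-Y\}/M$ is uniform on $[0,1]$. By
\ref{i:lazy}, $M/W\le24/U$. Thus
\[
\E[\Phi_n]\le\int_0^1\lg\frac{24}{u}\,du=\lg(24e)<6.1.
\]
Since $13+3\lg t\le13t$ for integers $t\ge1$,
\[
\frac{30\lg(8\Delta_i)}{\Delta_i}=\frac{30(13+3\lg t_i)}{1024\,t_i^3}
\le\frac1{2t_i^2}\le\frac1{2i^2}+\epsilon.
\]
Summing Proposition~\ref{prop:entropy} over the rounds gives
$L_n\le6.1+\pi^2/12+\epsilon n\le\epsilon n+7$.

Parts (b)--(d) follow from Proposition~\ref{prop:cost} and
Lemma~\ref{lem:size} by averaging over the history. The same two statements
bound the space of round $i\le n$ by $O(\log n+\log X_i+\log G_i)$, where $G_i$
is the value of $G$ in that round. A union bound gives
$\Pr(\max_{i\le n}G_i>u)\le2n/u$, so $\E[\log\max_{i\le n}G_i]=O(\log n)$ by
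Lemma~\ref{lem:tail}. This proves~(e).
\end{proof}

The bounds that~\cite{DHS26} state in terms of means follow at once.

\begin{corollary}
Suppose $\E[X_i\mid F_i]\le\mu$ for all $i\le n$. Then the expected overall
space is $O(\log n+\log\mu)$. If the oracles share an efficient cost function
$\Cost$, round $i$ takes expected time
$O(\Cost(\mu,t_i)+\log(\mu)\,\Cost(\mu,\mu))$.
\end{corollary}

\begin{proof}
Markov's inequality gives $\Pr(X_i>u)\le\mu/u$, and hence
$\Pr(\max_{i\le n}X_i>u)\le n\mu/u$. Apply Lemma~\ref{lem:tail} to parts (d)
and~(e).
\end{proof}

\section{Space Lower Bound}\label{sec:lower}

For completeness we prove the matching lower bound, following the
indistinguishability argument of \cite[\S7]{DHS26}. As there, an oracle answer
of precision $k$ occupies at least $k$ bits.

\begin{theorem}[{\cite[Theorem~7.3]{DHS26}}]
On any fixed sequence of $n$ oracles, every exact online sampler uses expected
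overall space $\Omega(\log n+\E[\max_{i\le n}\log X_i])$.
\end{theorem}

\begin{proof}
Writing the outputs accounts for the second term. For the first, let
$k=\floor{\lg n}$, and let $E$ be the event that no query has precision above
$k$. It suffices to show that $\Pr(E)\le e^{-1/4}$.

For each $i$, choose a closed dyadic interval $J_i\subseteq[0,1]$ of length
$2^{-k}$ containing $F_i(0)$. Choose a rational $c_i$ in its interior with
$|c_i-F_i(0)|\ge2^{-k-2}$. Define a CDF by $F_i'(0)=c_i$ and
$F_i'(x)=\max\{c_i,F_i(x)\}$ for $x\ge1$. Wherever the two CDFs differ,
$F_i(x)\in J_i$ and $F_i'(x)=c_i$. An answer of precision at most $k$ places
$F_i(x)$ in an open interval with endpoints in $2^{-k}\Int$, and any such
interval that meets $J_i$ contains $c_i$. So $F_i'$ has an oracle agreeing with
that of $F_i$ up to precision $k$.

Fix $x_1,\dots,x_n$, and replace $F_i$ by $F_i'$ for those $i$ with
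$f_i'(x_i)<f_i(x_i)$. On $E$, the run with the same coins is unchanged.
Exactness on the new sequence gives
\[
\Pr(E,\ X_1=x_1,\dots,X_n=x_n)\le\prod_{i=1}^n\min\{f_i(x_i),f_i'(x_i)\}.
\]
Also $\sum_x\min\{f_i(x),f_i'(x)\}\le1-|c_i-F_i(0)|\le1-1/(4n)$. Summing over
$x_1,\dots,x_n$ yields $\Pr(E)\le(1-1/(4n))^n\le e^{-1/4}$.
\end{proof}

\end{document}
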